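\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
\newcommand\comp{\mathcal C_{i,j}}

\title{The exact bound for $t$-intersecting $k$-Sperner families when $n+t$ is odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the maximum size of a $t$-intersecting family of subsets of an $n$-set with no chain of $k+1$ sets, for all $n$, $t$ and $k$ such that $n+t$ is odd. For $t,k\geq 2$ we also find every family of this size: its lowest level is a Frankl family, the next $k-1$ levels are complete, and its top level consists of the sets that contain no member of the lowest level. This extends theorems of Milner and of Frankl, and settles the problem addressed by a conjecture of Balogh, Linz and Patk\'os that was recently disproved by Yang and Zhang.
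\end{abstract}

\section{Introduction}

A family of subsets of $[n]=\{1,\dots,n\}$ is \textsl{$t$-intersecting} if $|A\cap B|\geq t$ for all members $A$ and $B$, and it is \textsl{$k$-Sperner} if it contains no chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k$. Each condition on its own is well understood. In 1945, Erd\H{o}s~\cite{Erdos} showed that the $k$ middle levels form a largest $k$-Sperner family, and in 1964, Katona~\cite{Katona} found the largest $t$-intersecting families. The two conditions were combined in 1968 by Milner~\cite{Milner}, who proved the following theorem.

\begin{theorem}\label{milner}
If $\cF$ is a $t$-intersecting $1$-Sperner family of subsets of $[n]$, then
\[|\cF|\leq\binom{n}{\lceil (n+t)/2\rceil}.\]
\end{theorem}

In 1990, Frankl~\cite{F90} found the corresponding bound for $t=1$ and all $k$. For general $t$ the problem depends on the parity of $n+t$. When $n+t$ is even, Frankl~\cite{F21} conjectured that the $k$ levels starting at size $(n+t)/2$ are optimal and proved this for $t\geq n-O(\sqrt n)$. Balogh, Linz and Patk\'os~\cite{BLP} proved it for $n$ large relative to $t$ and $k$.

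When $n+t$ is odd, a union of levels is in general not optimal. Throughout this paper $t$ and $k$ are positive integers, $d\geq0$, and
\[n=t+2d+1,\qquad h=t+d=\frac{n+t-1}{2}.\]
For $0\leq a\leq d$, the \textsl{Frankl family}~\cite{F78} is
\[\cA_a=\{A\subseteq[n]:|A\cap[t+2a]|\geq t+a\}.\]
We define
\[\cS_a=\{A\in\cA_a:|A|=h\}\cup\{A:h<|A|<h+k\}\cup\{A\notin\cA_a:|A|=h+k\}.\]
This family is $t$-intersecting, since two of its members either both lie in $\cA_a$ or have sizes adding up to at least $n+t$. It is $k$-Sperner, since $\cA_a$ is closed under taking supersets. Its size is $\sum_{e=1}^k\binom n{h+e}+g_a$, where
\[g_a=\left|\cA_a\cap\binom{[n]}{h}\right|-\left|\cA_a\cap\binom{[n]}{h+k}\right|.\]
Note that $g_0=\binom{2d+1}{d}-\binom{2d+1}{d+k}$ is non-negative, and is positive if $k\geq2$.

Balogh, Linz and Patk\'os~\cite{BLP} proposed $\cS_0$ and $\cS_d$ as candidates and conjectured that $\cS_0$ is optimal for large $n$. More recently, Yang and Zhang~\cite{YZ} gave constructions that disprove this conjecture. Our main result is an upper bound that is exact for all values of the parameters.

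\begin{theorem}\label{main}
Suppose that $n=t+2d+1$ and that $\cF$ is a $t$-intersecting $k$-Sperner family of subsets of $[n]$. Then
\[|\cF|\leq\max_{0\leq a\leq d}|\cS_a|.\]
If $t\geq2$ and $k\geq2$, then equality holds if and only if, after a permutation of $[n]$, the family $\cF$ is one of the largest of the families $\cS_a$.
\end{theorem}

In Section 4 we show that the maximum can always be found by comparing two explicit values of $a$.

The proof has features in common with the paper of Meagher and Purdy~\cite{MP} on $t$-cycle-intersecting permutations, which adapts the generating set method of Ahlswede and Khachatrian~\cite{AK}. They apply size-preserving operations until membership of a permutation depends only on its fixed points. They then show that an unwanted part of the generating set gives rise to two competing families, one of which is larger. Here the role of the fixed points of a set is played by the list of Frankl families that contain it. We use the comparison with two competing families twice, first to obtain a generating set and then to remove its intermediate layers. The first comparison is also related to the pushing-pulling method~\cite{AKpush}. The representation of sets by walks is due to Frankl~\cite{F78}, and our flipping operation is a sign-symmetric form of the monotone corner flips used in the study of random lattice paths (see~\cite{Wilson}).

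\section{Preliminary results}

In Sections 2.1 and 2.2 we consider two operations on families. The first, compression, turns the two hypotheses of Theorem~\ref{main} into conditions on walks. The second, flipping, produces a family that has a generating set. In Section 2.3 we use the generating set to bound the size of the family in terms of a single monotone function. We call a family \textsl{maximum} if it is $t$-intersecting and $k$-Sperner and has the largest possible size.

\subsection{Compression}

The \textsl{level} of $A\subseteq[n]$ is $e(A)=|A|-h$, and the \textsl{walk} of $A$ is
\[y_A(p)=2|A\cap[p]|-p-t+1\qquad(0\leq p\leq n).\]
It has steps $\pm1$, starts at $1-t$ and ends at $2e(A)$. Inequalities between walks are understood pointwise. We write $A\prec B$ if $y_A\leq y_B$ and $|A|<|B|$. A family is \textsl{admissible} if
\begin{itemize}
\item[(A1)] it has no members $A$ and $B$, equal or not, with $y_A\leq -y_B$; and
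\item[(A2)] it has no members $A_0\prec A_1\prec\dots\prec A_k$.
\end{itemize}
Condition (A1) says that any two members satisfy $|A\cap[p]|+|B\cap[p]|\geq p+t$ for some $p$. Also, $A\subsetneq B$ implies $A\prec B$. Hence an admissible family is $t$-intersecting and $k$-Sperner.

For $i<j$, the \textsl{compression} $\comp$ replaces $j$ by $i$ in each member of a family that contains $j$ but not $i$, unless the resulting set is already in the family. Let $\nabla\cU$ denote the collection of sets obtained by adding one new element to a member of $\cU$. We use the following standard facts (see~\cite{F87}). Compression preserves the number of sets of each size, the $t$-intersecting property and inclusions between families, and
\begin{equation}\label{eq:shadow}
\nabla\comp(\cU)\subseteq\comp(\nabla\cU).
\end{equation}
Any finite list of families can be made \textsl{compressed}, that is, invariant under every $\comp$, by a common sequence of compressions. If a compressed family contains $A$, then it contains every $B$ with $|B|=|A|$ and $y_B\geq y_A$.

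\begin{proposition}\label{compress}
Let $\cF$ be a maximum family and let $\cU$ consist of all sets that contain a member of $\cF$. Then there is an admissible family $\cF^*$ that has the same number of sets of each size as $\cF$ and is contained in a family obtained from $\cU$ by compressions.
\end{proposition}

\begin{proof}
For $m\in[k]$, let $\cU_m$ consist of the sets that contain the top of a chain of $m$ members of $\cF$, and let $\cW_m=\nabla\cU_m$. Then $\cU_1=\cU$ and
\begin{equation}\label{eq:nested}
\cU_1\supseteq\cW_1\supseteq\cU_2\supseteq\dots\supseteq\cU_k\supseteq\cW_k,\qquad \nabla\cU_m\subseteq\cW_m.
\end{equation}
If the longest chain in $\cF$ with top $A$ has $m$ members, then $A\in\cU_m\setminus\cW_m$. The union of the $k$ antichains $\cU_m\setminus\cW_m$ is therefore a $t$-intersecting $k$-Sperner family containing $\cF$, so it equals $\cF$.

Now compress the $2k$ families together until they are all compressed, keeping the same names. The relations in~\eqref{eq:nested} still hold. Let $\cF^*$ be the disjoint union of the new families $\cU_m\setminus\cW_m$. It remains to show that $\cF^*$ is admissible.

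If $A\in\cU_m$ and $A\prec B$, then the first $|A|$ elements of $B$ form a member of $\cU_m$, so $B\in\cW_m$. This proves (A2).

Condition (A1) is a lemma of Frankl~\cite{F87}, whose proof we recall. Suppose that $A,B\in\cU_1$ satisfy $|A\cap[p]|+|B\cap[p]|\leq p+t-1$ for all $p$, and choose them with the sum of their elements as small as possible. Let $j$ be the $t$-th element of $A\cap B$. The inequality for $p=j$ shows that some $i<j$ lies in neither set. For $i\leq p<j$ we have $|A\cap[p]|+|B\cap[p]|\leq p+t-2$. Replacing $j$ by $i$ in $A$ thus gives a smaller pair, a contradiction.
\end{proof}

\subsection{Flipping}

Let $P=\{t,t+2,\dots,n-1\}$. The \textsl{pattern} of $A$ is
\[T(A)=\{p\in P:y_A(p)>0\},\]
so $t+2a\in T(A)$ if and only if $A\in\cA_a$. The \textsl{type} of $A$ is the pair $(T(A),e(A))$, and a \textsl{class} is the collection of all sets of a given type. If $T(A)=\emptyset$, then $y_A\leq0$, and $A$ belongs to no admissible family.

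For $0<p<n$ we define two \textsl{flips}, $I_p$ and $O_p$, on walks $y$ of length $n$ with steps $\pm1$:
\begin{enumerate}
\item if $y(p-1)=y(p+1)=c\neq0$, then $I_p$ resets $y(p)$ to whichever of $c\pm1$ is closer to $0$, and $O_p$ resets it to the other;
\item otherwise, both flips leave $y$ unchanged.
\end{enumerate}
Flips act on sets through their walks. Since $c$ is even when $p\in P$, they preserve types.

\begin{proposition}\label{flip}
Let $\cF$ be admissible and let $0<p<n$. Then the preimages $I_p^{-1}(\cF)$ and $O_p^{-1}(\cF)$ are admissible, and for every class $\cK$,
\begin{equation}\label{eq:average}
|I_p^{-1}(\cF)\cap\cK|+|O_p^{-1}(\cF)\cap\cK|=2|\cF\cap\cK|.
\end{equation}
In particular, if $\cF$ is maximum, then so are both preimages.
\end{proposition}

\begin{proof}
Let $\theta$ be $I_p$ or $O_p$, and let $y\leq y'$ be walks with $y(0)\equiv y'(0)\pmod 2$. We claim that $\theta y\leq\theta y'$. If not, then $\theta y(p)\geq\theta y'(p)+2$, which forces the four numbers $y(p\pm1)$ and $y'(p\pm1)$ to have a common value $c$. If $c\neq0$, then $\theta y(p)=\theta y'(p)$, and if $c=0$, then neither walk is changed. Both cases give a contradiction.

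Since $\theta$ also commutes with negation, it preserves the relations $y_A\leq-y_B$ and $A\prec B$. Hence $\theta^{-1}(\cF)$ is admissible.

Each class splits into sets that are fixed by both flips and pairs $\{A,A'\}$ that $I_p$ sends to $A$ and $O_p$ sends to $A'$. This gives Equation~\ref{eq:average}. Finally, if $\cF$ is maximum, then neither preimage is larger than $\cF$, so both have the same size as $\cF$.
\end{proof}

\subsection{Generating sets}

Whenever $I_p$ changes a walk $y$, it decreases $\sum_q|y(q)|$. We can therefore fix a power $R$ of $I_1\circ\dots\circ I_{n-1}$ that sends every set to a set fixed by all the $I_p$.

Suppose that $A$ has type $(T,e)$ with $T\neq\emptyset$, and let $y$ be the walk of $R(A)$. Then $y$ has a zero, and $|y|$ has no interior local maximum greater than $1$. So $y$ goes straight to its first zero at time $t-1$, takes two steps between consecutive zeros, and goes straight from its last zero to its end. Explicitly,
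\begin{equation}\label{eq:median}
y(p)=\operatorname{median}\{\sigma_T(p),\ 2e-(n-p),\ 2e+(n-p)\}\qquad(t-1\leq p\leq n),
\end{equation}
where $\sigma_T$ equals $1$ on $T$, $-1$ on $P\setminus T$ and $0$ elsewhere. In particular, $R(A)$ depends only on the type of $A$.

It follows that $R^{-1}(\cF)$ is a union of classes whenever $\cF$ is admissible. We call an admissible union of classes a \textsl{generated} family, and we call the set $\cG$ of types of its members its \textsl{generating set}. Propositions~\ref{compress} and~\ref{flip} give the following.

\begin{corollary}\label{generated}
There is a maximum family that is generated.
\end{corollary}

Let $\cF$ be generated by $\cG$. For $T\subseteq P$ and $e\in\mathbb Z$, let $r(T,e)$ be the largest $m\geq 0$ for which there are types $(T_1,e_1),\dots,(T_m,e_m)\in\cG$ with
\[T_1\subseteq\dots\subseteq T_m\subseteq T\quad\text{and}\quad e_1<\dots<e_m\leq e.\]
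For any function $f$ of $T$ and $e$, we write $\partial f(T,e)=f(T,e)-f(T,e-1)$.

\begin{lemma}\label{rank}
The function $r$ has the following properties:
\begin{enumerate}
\item $0\leq r\leq k$, and $r$ is non-decreasing in $T$;
\item $\partial r$ takes only the values $0$ and $1$, and it equals $1$ on $\cG$;
\item if $T\cap T'=\emptyset$, then $r(T,e)=0$ or $r(T',-e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each type in $\cG$, the set whose walk is given by Equation~\ref{eq:median} belongs to $\cF$. This walk is non-decreasing in $T$ and in $e$, so (A2) gives $r\leq k$. If $T\cap T'=\emptyset$ and $e+e'\leq0$, then $\sigma_T\leq-\sigma_{T'}$, and the walks for $(T,e)$ and $(T',e')$ satisfy $y\leq-y'$. By (A1) these types are not both in $\cG$, which gives the third statement. The rest is immediate from the definition.
\end{proof}

A \textsl{cut function} is a non-decreasing function $\alpha$ from the subsets of $P$ to $\{0,1,\dots,k\}$ such that $\alpha(T)=0$ or $\alpha(T')=0$ whenever $T\cap T'=\emptyset$. Its \textsl{gain} is
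\[\Gamma(\alpha)=\big|\{A:e(A)=0<\alpha(T(A))\}\big|-\big|\{A:e(A)=\alpha(T(A))>0\}\big|.\]
For example, let $\alpha_a(T)$ be $k$ if $t+2a\in T$ and $0$ otherwise. Then $\Gamma(\alpha_a)=g_a$.

A \textsl{stem} is a walk $\omega$ that starts at $1-t$, has $|\omega|\leq n$ steps and ends at $0$. A stem with no earlier zero is a \textsl{root}. The possible lengths of stems are $t-1,t+1,\dots,n$, and if $t\geq2$, then there are roots of all these lengths. For a walk that has a zero, a bar denotes reflection in the horizontal axis after the first zero. We use the same notation for sets, so that $T(\bar A)\cap T(A)=\emptyset$ and $e(\bar A)=-e(A)$.

\begin{lemma}\label{cut}
Let $\cF$ be a generated family. Then there is a cut function $\alpha$ such that
\[|\cF|\leq\sum_{e=1}^k\binom n{h+e}+\Gamma(\alpha).\]
If $t,k\geq2$ and equality holds, then the members of $\cF$ of size at most $h$ are exactly the $h$-sets $A$ with $\alpha(T(A))>0$.
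\end{lemma}

\begin{proof}
Let $\alpha(T)$ be the number of $e\in\{0,\dots,k-1\}$ with $r(T,e)\geq e+1$. Since $r(T,e)-e$ is non-increasing in $e$, these values of $e$ are $0,\dots,\alpha(T)-1$. By Lemma~\ref{rank}, $\alpha$ is a cut function. Define
\[r^+(T,e)=\max\{r(T,e)-\max\{e+1,0\},\,0\}\]
and
\[r^-(T,e)=\max\{\min\{e,k\}-r(T,e),\,0\}.\]
The function $r-r^++r^-$ equals $0$ for $e<0$, equals $e+1$ for $0\leq e<\alpha(T)$, and equals $\min\{e,k\}$ for $e\geq\alpha(T)$. Hence $\partial(r-r^++r^-)$ is the indicator of the condition that $0\leq e\leq k$ and $e\neq\alpha(T)$.

In the sums below, $A$ runs over all sets whose walk has a zero and functions are evaluated at the type of $A$. These sets include all members of $\cF$ and all sets of non-negative level. Thus
\begin{equation}\label{eq:sum}
|\cF|\leq\sum_A\partial r=\sum_{e=1}^k\binom n{h+e}+\Gamma(\alpha)+\sum_A\partial r^+-\sum_A\partial r^-.
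\end{equation}

The sets whose walk begins with a given root of length $u$ form a Boolean lattice on the last $n-u$ points, whose middle level is level $0$. Partition it into symmetric chains~\cite{BTK}. Let $A_{-m}\subset\dots\subset A_m$ be one of the chains, indexed by level, and put $T_e=T(A_e)$ and $T'_e=T(\bar A_{-e})$. Both sequences of patterns are non-decreasing in $e$. Since the reflected chains also partition the lattice, it is enough to show that
\begin{equation}\label{eq:chain}
\sum_{e=-m}^m\partial r^+(T_e,e)\leq\sum_{e=-m}^m\partial r^-(T'_e,e).
\end{equation}

\begin{itemize}
\item[]Case 1: $m\geq k$.\\
The function $r^+$ is non-decreasing in $T$ and $r^-$ is non-increasing in $T$. By telescoping, the left side is at most $r^+(T_m,m)=0$, and the right side is at least $-r^-(T'_{-m},-m-1)=0$.
\item[]Case 2: $m<k$.\\
Let $s$ be the number of $e\in[m]$ with $r(T_{-e},-e)>0$. We have $\partial r^+\leq0$ at non-negative levels and $\partial r^+=\partial r$ at negative levels, so the left side is at most $s$. We also have $\partial r^-\geq0$ at all levels up to $k$. If $e$ is counted by $s$, then $r(T'_e,e)=0$ by Lemma~\ref{rank}, and so $\partial r^-(T'_e,e)=1$. Hence the right side is at least $s$.
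\end{itemize}

Now suppose that $t,k\geq2$ and that equality holds. By~\eqref{eq:sum}, an $h$-set lies in $\cF$ if and only if $\partial r=1$ at its type. It therefore suffices to show that $\cG$ contains no type of negative level. The pattern of such a type would omit $n-1$, and Lemma~\ref{rank} would give $r(\{n-1\},1)=0$. Take a root of length $n-2$ and the chain with $m=1$ in its lattice. Here $T_{-1}=\emptyset$, so $s=0$, while $T'_1=\{n-1\}$, so $\partial r^-(T'_1,1)=1$. The inequality~\eqref{eq:chain} would then be strict.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Corollary~\ref{generated} and Lemma~\ref{cut}, the upper bound will follow once we show that no cut function has gain greater than $\max_ag_a$. We do this by passing to an optimization problem on stems.

For a stem $\omega$ and $e\geq0$, let
\[b_e(\omega)=\binom{n-|\omega|}{(n-|\omega|)/2+e}\]
be the number of sets of level $e$ whose walk begins with $\omega$. This is non-increasing in $e$, and $b_0(\omega)>b_1(\omega)$. For $e\geq1$, let $c_e(\omega)$ be the number of these sets whose walk has no zero after time $|\omega|$, and put $c_0(\omega)=0$. A stem \textsl{extends} $\omega$ if it begins with $\omega$; this includes $\omega$ itself.

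\begin{lemma}\label{unimodal}
Let $u=t+2a-1$, where $0\leq a\leq d$. Let $Y$ be a set of stems of length at most $u$ that contains every extension of length at most $u$ of each of its members. For $e\geq0$, define
\[Q(e)=\sum_{\text{roots }\pi\in Y}b_e(\pi)+\sum_{\omega\in Y}c_e(\omega).\]
If $Q(e)\geq Q(e+1)$ for some $e$, then the same is true for all larger $e$.
\end{lemma}

\begin{proof}
The set $Y$ is the disjoint union, over its minimal members $\omega$, of the sets of extensions of $\omega$ of length at most $u$. Fix a minimal member $\omega$. For $e\in\mathbb Z$, let $q_e$ be the number of sets of level $e$ whose walk begins with $\omega$ and is positive at time $u+1$. By symmetry, $q_{-e}$ counts those of level $e$ whose walk is negative at that time.

Let $e\geq0$. Then $b_e(\omega)=q_e+q_{-e}$. Among the walks with a zero after time $u+1$, reflection between time $|\omega|$ and the last zero shows that both signs are equally common at time $u+1$. So the sum of $c_e$ over the extensions of $\omega$ in $Y$ is $q_e-q_{-e}$. The contribution of these extensions to $Q(e)$ is therefore $2q_e$ if $\omega$ is a root, and $q_e-q_{-e}$ if it is not.

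Put $M=n-u-1$. For odd $j$, let $w(j)$ and $\varphi(j)$ be the numbers of walks from $0$ to $j$ with $u+1-|\omega|$ steps and with $M$ steps, respectively. Then $q_e=\sum_{j>0}w(j)\varphi(2e-j)$. With $x=2e+1$ and $D_m=w(2m-1)-w(2m+1)\geq0$, summation by parts gives
\begin{align*}
q_e-q_{e+1}&=-w(1)\varphi(x)+\sum_{m\geq1}D_m\,\varphi(x-2m),\\
q_{-e-1}-q_{-e}&=-w(1)\varphi(x)+\sum_{m\geq1}D_m\,\varphi(x+2m).
\end{align*}
Thus $Q(e)-Q(e+1)$ is a constant multiple of $\varphi(x)$ plus a combination, with non-negative constant coefficients, of the functions
\begin{equation}\label{eq:two}
\varphi(x-2m)\quad\text{and}\quad\varphi(x-2m)+\varphi(x+2m).
\end{equation}
In particular, it is non-negative when $x>M$. It is now enough to show that the ratio of each function in~\eqref{eq:two} to $\varphi(x)$ is non-decreasing for $1\leq x\leq M$.

Let $s=(M+x)/2$. Then $\varphi(x+2m)/\varphi(x)=\rho(s)$ and $\varphi(x-2m)/\varphi(x)=\rho(M-s)$, where
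\[\rho(s)=\frac{\binom M{s+m}}{\binom Ms}=\prod_{i=1}^m\max\left\{\frac{M+1}{s+i}-1,\,0\right\}.\]
Each factor is non-negative, non-increasing and convex on $[0,M]$, so $\rho$ is as well. Hence $\rho(M-s)$ is non-decreasing. The function $\rho(s)+\rho(M-s)$ is convex and symmetric about $M/2$, so it is non-decreasing for $s\geq M/2$.
\end{proof}

A \textsl{labelling} assigns a value $\beta(\omega)\in\{0,\dots,k\}$ to each stem so that
\begin{itemize}
\item[(L1)] $\beta(\omega')\leq\beta(\omega)$ if $\omega'$ extends $\omega$;
\item[(L2)] $\beta(\omega)\geq\beta(\pi)$ if $\pi$ is a root and $|\omega|\leq|\pi|$;
\item[(L3)] $\beta(\omega)=0$ if $|\omega|=n$.
\end{itemize}
Its \textsl{value} is
\[\Phi(\beta)=\sum_{\text{roots }\pi}\big(b_0(\pi)-b_{\beta(\pi)}(\pi)\big)-\sum_{\text{stems }\omega}c_{\beta(\omega)}(\omega).\]
For $0\leq a\leq d$, let $\beta_a$ be the labelling that equals $k$ on the stems of length at most $t+2a-1$ and $0$ on all others.

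Given a cut function $\alpha$ and a stem $\omega$, let $\alpha(\omega)$ be the value of $\alpha$ at the pattern
\[\{p\in P:p<|\omega|\text{ and }\omega(p)>0\}\cup\{p\in P:p>|\omega|\}.\]
This is the pattern of every set of non-negative level whose walk begins with $\omega$ and has no later zero.

\begin{lemma}\label{stems}
Let $\alpha$ be a cut function and let $\beta(\omega)=\min\{\alpha(\omega),\alpha(\bar\omega)\}$. Then:
\begin{enumerate}
\item $\beta$ is a labelling and $2\Gamma(\alpha)\leq\Phi(\beta)$;
\item $\Phi(\beta_a)=2g_a$ for $0\leq a\leq d$;
\item if $t\geq2$ and $2\Gamma(\alpha)=\Phi(\beta)$, and a longest root with a positive label has length $t+2a-1$, then $\alpha(T)>0$ if and only if $t+2a\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma(\omega)=\max\{\alpha(\omega),\alpha(\bar\omega)\}$. The pattern attached to a stem can only shrink when the stem is extended, so both $\beta$ and $\gamma$ satisfy (L1). The pattern attached to a root $\pi$ is $\{p\in P:p>|\pi|\}$, which gives (L2). If $|\omega|=n$, then the patterns attached to $\omega$ and $\bar\omega$ are disjoint, which gives (L3).

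Let $\chi(\omega)$ be $1$ if $|\omega|=n$ and $\gamma(\omega)>0$, and let it be $0$ otherwise. Sorting the sets counted by $\Gamma(\alpha)$ according to the part of the walk up to its last zero, and pairing $\omega$ with $\bar\omega$, we obtain
\begin{equation}\label{eq:gain}
2\Gamma(\alpha)=\sum_\omega\big(\chi(\omega)-c_{\gamma(\omega)}(\omega)\big)-\sum_\omega c_{\beta(\omega)}(\omega).
\end{equation}
Let $S(\omega)$ be the part of the first sum that comes from the extensions of $\omega$. We claim that
\begin{equation}\label{eq:tree}
S(\omega)\leq b_0(\omega)-b_{\gamma(\omega)}(\omega).
\end{equation}
If $|\omega|=n$, then both sides equal $\chi(\omega)$. Otherwise, let $\omega'$ run over the extensions of $\omega$ that have exactly one more zero. Then $b_e(\omega)=c_e(\omega)+\sum_{\omega'}b_e(\omega')$ for all $e\geq0$. By downward induction on the length, and since $\gamma(\omega')\leq\gamma(\omega)$,
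\begin{align*}
S(\omega)&\leq-c_{\gamma(\omega)}(\omega)+\sum_{\omega'}\big(b_0(\omega')-b_{\gamma(\omega')}(\omega')\big)\\
&\leq-c_{\gamma(\omega)}(\omega)+\sum_{\omega'}\big(b_0(\omega')-b_{\gamma(\omega)}(\omega')\big)=b_0(\omega)-b_{\gamma(\omega)}(\omega).
\end{align*}
Every stem extends exactly one root, and $\beta=\gamma$ on roots. Summing~\eqref{eq:tree} over the roots proves the first statement.

If $\alpha=\alpha_a$, then $\beta=\beta_a$ and $\gamma$ is constant on the extensions of each root. All the inequalities above are then equalities, which proves the second statement.

For the third statement, let $\pi$ be a root of length $t+2a-1$ with a positive label. Equality in~\eqref{eq:tree} for $\pi$ forces $b_{\gamma(\omega')}(\omega')=b_{\gamma(\omega)}(\omega')$ at every step of the induction among the extensions of $\pi$. Since $b_0>b_e$ for $e\geq1$, it follows that $\gamma$ is positive on all these extensions.

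Extend $\pi$ to a stem $\omega$ of length $n$ by the heights $1,0$ followed by repetitions of $-1,0$. The pattern attached to $\omega$ is $\{t+2a\}$. The pattern attached to $\bar\omega$ is that of a root of length $t+2a+1$, so $\alpha(\bar\omega)=0$. Hence $\alpha(\{t+2a\})>0$, and the statement follows from the definition of a cut function.
\end{proof}

\begin{lemma}\label{main lemma}
The largest value of a labelling is $2\max_ag_a$. Furthermore, if $\beta$ attains this value and a longest root with a positive label has length $t+2a-1$, then $\Phi(\beta)=2g_a$.
\end{lemma}

\begin{proof}
Let $\beta$ be a labelling of the largest value. If no root has a positive label, then $\Phi(\beta)\leq0\leq\Phi(\beta_0)$ and we are done. Otherwise, let $u=t+2a-1$ be as in the statement. Resetting the labels of all stems longer than $u$ to $0$ gives a labelling and does not decrease the value, so we may assume that this has been done.

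By (L2), all stems of length at most $u$ have positive labels. Let $i$ be the smallest of these labels and suppose that $i<k$. By (L1), the set $Y$ of stems labelled $i$ satisfies the hypothesis of Lemma~\ref{unimodal}. We compare $\beta$ with the two labellings obtained by changing the label on $Y$ to $0$ and to $i+1$. They satisfy (L1)--(L3), because each is the composition of $\beta$ with a non-decreasing map that fixes $0$. Their values are
\[\Phi(\beta)+Q(i)-Q(0)\quad\text{and}\quad\Phi(\beta)+Q(i)-Q(i+1).\]
Since the first is at most $\Phi(\beta)$, we have $Q(i)\leq Q(0)$, and so $Q(e)\geq Q(e+1)$ for some $e<i$. Lemma~\ref{unimodal} then gives $Q(i)\geq Q(i+1)$. Thus the second labelling also has the largest value.

Repeating this step, we arrive at $\beta_a$. Therefore $\Phi(\beta)=\Phi(\beta_a)=2g_a$.
\end{proof}

Corollary~\ref{generated} and Lemmas~\ref{cut}, \ref{stems} and~\ref{main lemma} prove the inequality in Theorem~\ref{main}. For the rest of this section we assume that $t,k\geq2$, and we call $a$ \textsl{optimal} if $g_a$ is as large as possible. In this case $g_a\geq g_0>0$. We identify the maximum families in three steps.

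\begin{lemma}\label{equal generated}
A maximum family that is generated equals $\cS_a$ for some optimal $a$.
\end{lemma}

\begin{proof}
For such a family $\cF$, equality holds in Lemmas~\ref{cut} and~\ref{stems}, and the resulting labelling has the largest value. This value is positive, so some root has a positive label. By the statements about equality in Lemmas~\ref{cut}, \ref{stems} and~\ref{main lemma}, there is an optimal $a$ such that the members of $\cF$ of size at most $h$ are exactly the $h$-sets in $\cA_a$. Every larger member of $\cA_a$ contains one of these $h$-sets. Hence, among the sets of positive level, $\cF\cap\cA_a$ is $(k-1)$-Sperner and $\cF\setminus\cA_a$ is $k$-Sperner.

A ranked poset has the \textsl{LYM property} if the proportions of the levels occupied by any antichain add up to at most $1$. Harper~\cite{Harper} and Hsieh and Kleitman~\cite{HK} proved that if two posets have the LYM property and log-concave level sizes, then so does their product. Both $\cA_a$ and $2^{[n]}\setminus\cA_a$ are products of a Boolean lattice with a union of consecutive levels of a Boolean lattice, so this applies to them.

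Let $N_e$ and $N'_e$ be the numbers of sets of level $e$ in $\cA_a$ and in $2^{[n]}\setminus\cA_a$. We have $N_0-N_k=g_a>0$. By log-concavity, each non-zero number among $N_1,\dots,N_{k-1}$ is greater than every $N_e$ with $e\geq k$. Also, $2^{[n]}\setminus\cA_a$ is closed under taking subsets, so $(h+e+1)N'_{e+1}\leq(n-h-e)N'_e$. Thus $N'_1,N'_2,\dots$ is strictly decreasing until it reaches $0$.

By the LYM property, the only largest $(k-1)$-Sperner family of sets of positive level in $\cA_a$ consists of its levels $1,\dots,k-1$. Likewise, the only largest $k$-Sperner family of sets of positive level in $2^{[n]}\setminus\cA_a$ consists of its levels $1,\dots,k$. Since $|\cF|=|\cS_a|$, we conclude that $\cF=\cS_a$.
\end{proof}

\begin{lemma}\label{equal admissible}
A maximum family that is admissible equals $\cS_a$ for some optimal $a$.
\end{lemma}

\begin{proof}
Starting with such a family $\cF$, repeatedly take the preimage under a flip chosen independently and uniformly at random. By Proposition~\ref{flip}, all the families obtained are maximum and admissible, and the expected number of members in each class does not change. With probability $1$, the flips that make up $R$ eventually occur consecutively. From then on the family is generated and no longer changes. By Lemma~\ref{equal generated}, it is $\cS_a$ for a random optimal $a$.

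Let $\cK_a$ be the class of type $(\{t+2a\},0)$. It is non-empty and contained in $\cS_a$, so $\cF$ meets $\cK_a$ whenever $a$ has positive probability. The walk of a member of $\cK_a$ equals $1$ at time $t+2a$ and is non-positive elsewhere. Since the sum of two walks takes only even values, (A1) shows that $\cF$ meets at most one of the classes $\cK_a$. Thus $a$ takes only one value, and $|\cF\cap\cK|=|\cS_a\cap\cK|$ for every class $\cK$. As $\cS_a$ is a union of classes, $\cF=\cS_a$.
\end{proof}

For $X\subseteq[n]$ with $|X|=t+2a$, let $\cH(X)$ be the family of $h$-sets that have at least $t+a$ elements in $X$. Then $\nabla^k\cH(X)$ consists of the $(h+k)$-sets with the same property.

\begin{lemma}\label{uncompress}
Let $a$ be optimal and let $\cH$ be a $t$-intersecting family of $h$-sets. If $\comp(\cH)=\cH(X)$ and $|\nabla^k\cH|\leq|\nabla^k\cH(X)|$, where $|X|=t+2a$, then $\cH=\cH(X')$ for some $X'$ with $|X'|=t+2a$.
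\end{lemma}

\begin{proof}
By~\eqref{eq:shadow} and the assumption on sizes,
\begin{equation}\label{eq:top}
\comp(\nabla^k\cH)=\nabla^k\cH(X).
\end{equation}
If the compression moves no set, there is nothing to prove. Otherwise $i\in X$ and $j\notin X$. Let $Z=[n]\setminus(X\cup\{j\})$, so that $|Z|=2(d-a)$. For each $(t+a-1)$-subset $B$ of $X\setminus\{i\}$ and each $(d-a)$-subset $C$ of $Z$, there is exactly one $x(B,C)\in\{i,j\}$ with $B\cup C\cup\{x(B,C)\}\in\cH$. On all other sets $\cH$ agrees with $\cH(X)$. It is enough to show that $x$ is constant, for then we can take $X'$ to be $X$ or $(X\setminus\{i\})\cup\{j\}$.

Since $\cH$ is $t$-intersecting, $x(B,C)=x(B',Z\setminus C)$ whenever $|B\cap B'|=t-1$. The graph that this condition defines on the sets $B$ is the Kneser graph of $a$-subsets of a $(t+2a-1)$-set, or a single loop if $a=0$. As $t\geq2$, it is connected and not bipartite. Any two vertices are therefore joined by a walk of even length, and so $x(B,C)$ depends only on $C$. This finishes the proof if $a=d$.

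Let $a<d$. If $d-a<k$, then $b_k$ and $c_k$ vanish on the stems of length $t+2a+1$, which gives $\Phi(\beta_{a+1})>\Phi(\beta_a)$. Since $a$ is optimal, we must have $d-a\geq k$. If $x$ is not constant, then it takes different values at two sets $C$ and $C'$ with $|C\cup C'|=d-a+1$. Choose $E$ with $C\cup C'\subseteq E\subseteq Z$ and $|E|=d-a+k$. Both $B\cup E\cup\{i\}$ and $B\cup E\cup\{j\}$ lie in $\nabla^k\cH$, so both lie in $\comp(\nabla^k\cH)$. The second has only $t+a-1$ elements in $X$, which contradicts Equation~\ref{eq:top}.
\end{proof}

Finally, let $\cF$ be any maximum family and let $\cH$ be the collection of its $h$-sets. By Lemma~\ref{equal admissible}, the family $\cF^*$ of Proposition~\ref{compress} is $\cS_a$ for an optimal $a$. So $\cF$ has the same number of sets of each size as $\cS_a$, and a sequence of compressions takes $\cH$ to $\cH([t+2a])$.

In particular, $\cF$ contains all sets of levels $1,\dots,k-1$, and so it contains no member of $\nabla^k\cH$. Counting the sets of level $k$ gives $|\nabla^k\cH|\leq|\nabla^k\cH([t+2a])|$. By~\eqref{eq:shadow}, the same inequality holds for every family in the sequence of compressions. Applying Lemma~\ref{uncompress} to these compressions in reverse order, we find that $\cH=\cH(X)$ for some $X$ of size $t+2a$. Hence $\cF$ is contained in a copy of $\cS_a$, and so it equals that copy. Theorem~\ref{main} follows.

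\section{Discussion}

It is easy to locate the largest of the families $\cS_a$. Let $t,k\geq2$ and $1\leq a\leq d$, and put $u=t+2a-1$ and $\ell=(n-u)/2$. There are $\binom ua$ stems of length $u$. By the ballot theorem, the proportion of roots among them is $(t-1)/u$, and each of them has $c_k=kb_k/\ell$. Lemma~\ref{stems} therefore gives
\[g_a-g_{a-1}=\frac12\binom ua\left[\frac{t-1}{u}\left(\binom{2\ell}{\ell}-\binom{2\ell}{\ell+k}\right)-\frac k\ell\binom{2\ell}{\ell+k}\right].\]
This is positive if $\ell<k$. If $\ell\geq k$, it has the same sign as
\begin{equation}\label{eq:sign}
(t-1)\psi(\ell)-ku,\quad\text{where}\quad\psi(\ell)=\ell\left(\prod_{j=0}^{k-1}\Big(1+\frac{k}{\ell-j}\Big)-1\right).
\end{equation}
The function $\psi$ is a non-constant power series in $1/\ell$ with non-negative coefficients and constant term $k^2$. Since $u=n-2\ell$, the expression in~\eqref{eq:sign} is convex in $\ell$. Hence the values of $a$ with $g_a\leq g_{a-1}$ form an interval.

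\begin{corollary}
Let $t,k\geq2$. The maximum in Theorem~\ref{main} is attained either at $a=d$ or at the least $a$ with $g_{a+1}\leq g_a$. If $n$ is sufficiently large relative to $t$ and $k$, then, up to a permutation of $[n]$, the only maximum family is $\cS_a$ with
\[a=\left\lfloor\frac{(k-1)(t-1)}{2}\right\rfloor.\]
\end{corollary}

\begin{proof}
The first statement follows from the remarks above. For fixed $a$, the number $\psi(\ell)$ decreases to $k^2$ as $n$ grows. So for large $n$ the expression in~\eqref{eq:sign} is positive if $u\leq k(t-1)$ and negative otherwise. Also, $g_d=\binom{n-1}{h}-\binom n{h+k}$ is negative for large $n$.
\end{proof}

Thus, for $t,k\geq2$, the conjecture in~\cite{BLP} holds exactly when $t=k=2$. Even then $n$ must be large: for $n=7$ we have $(g_0,g_1,g_2)=(5,6,8)$.

The assumption $t,k\geq2$ is needed in the second part of Theorem~\ref{main}. If $k=1$, the family of all $(h+1)$-sets is also maximum. If $t=1$ and $k\geq n$, every maximal intersecting family is maximum.

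Since flips preserve the size of each set, the argument of Section 2.2 also applies when sets carry weights that depend on their sizes. It may therefore be useful for the problem, stated by Katona in~\cite{Katona2}, of finding all the extreme points of the profile vectors of $t$-intersecting families. The main obstacle is that Lemma~\ref{cut} and the inequality~\eqref{eq:tree} rely on all levels having the same weight.

\begin{thebibliography}{99}

\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian. The complete intersection theorem for systems of finite sets. \textit{European J. Combin.}, 18:125--136, 1997.

\bibitem{AKpush} R.~Ahlswede and L.~H. Khachatrian. A pushing-pulling method: new proofs of intersection theorems. \textit{Combinatorica}, 19:1--15, 1999.

\bibitem{BLP} J.~Balogh, W.~Linz and B.~Patk\'os. On the sizes of $t$-intersecting $k$-chain-free families. \textit{Combinatorial Theory}, 3(2), 2023.

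\bibitem{BTK} N.~G. de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk. On the set of divisors of a number. \textit{Nieuw Arch. Wiskunde (2)}, 23:191--193, 1951.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \textit{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{F78} P.~Frankl. The Erd\H{o}s-Ko-Rado theorem is true for $n=ckt$. In \textit{Combinatorics (Keszthely, 1976)}, Vol.~I, pages 365--375. North-Holland, 1978.

\bibitem{F87} P.~Frankl. The shifting technique in extremal set theory. In \textit{Surveys in Combinatorics 1987}, pages 81--110. Cambridge University Press, 1987.

\bibitem{F90} P.~Frankl. Canonical antichains on the circle and applications. \textit{SIAM J. Discrete Math.}, 3:355--363, 1990.

\bibitem{F21} P.~Frankl. Analogues of Milner's theorem for families without long chains and of vector spaces. \textit{European J. Combin.}, 93:103279, 2021.

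\bibitem{Harper} L.~H. Harper. The morphology of partially ordered sets. \textit{J. Combin. Theory Ser. A}, 17:44--58, 1974.

\bibitem{HK} W.~N. Hsieh and D.~J. Kleitman. Normalized matching in direct products of partial orders. \textit{Studies in Appl. Math.}, 52:285--289, 1973.

\bibitem{Katona} G.~O.~H. Katona. Intersection theorems for systems of finite sets. \textit{Acta Math. Acad. Sci. Hungar.}, 15:329--337, 1964.

\bibitem{Katona2} G.~O.~H. Katona. Around the Complete Intersection Theorem. arXiv:1602.02634, 2016.

\bibitem{MP} K.~Meagher and A.~Purdy. The exact bound for the Erd\H{o}s-Ko-Rado theorem for $t$-cycle-intersecting permutations. arXiv:1208.3638, 2012.

\bibitem{Milner} E.~C. Milner. A combinatorial theorem on systems of sets. \textit{J. London Math. Soc.}, 43:204--206, 1968.

\bibitem{Wilson} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \textit{Ann. Appl. Probab.}, 14:274--325, 2004.

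\bibitem{YZ} J.-B. Yang and L.~Zhang. Counterexamples to the Balogh-Linz-Patk\'os conjecture. arXiv:2607.03026, 2026.

\end{thebibliography}

\end{document}
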